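\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\title{A Tree with the Symmetry of de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harlow, Shenker, Stanford and Susskind found that a model of eternal inflation on a regular tree has a $p$-adic analog of conformal symmetry, and that terminal vacua act as one extra operator at infinity. They conjectured that both facts have counterparts in the continuum.

We construct a random tree inside $(d+1)$-dimensional de Sitter space, for every $d\ge2$, whose law is exactly de Sitter invariant. For any finite, connected landscape of long-lived vacua with detailed balance, we prove that the late-time correlators on this tree are covariant under the ordinary conformal group. With terminals, they are conformal and permutation-symmetric correlators with the dominant operator inserted at infinity. Both statements are exact in the decay rates.

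We then treat Poisson nucleation, in which bubbles collide. For any collision rule that respects the rate equation, the correlators agree with those of the tree through first order in the rates, so both statements hold there to that order. Exact symmetry can fail: there are landscapes with detailed balance and no terminals for which no such rule gives conformal three-point functions.
\end{abstract}

\tableofcontents

\section{Introduction}

The cellular model of \cite{HSSS} runs the rate equation of eternal inflation on a regular tree. Given detailed balance, its boundary correlators are covariant under $PGL(2,\mathbb{Q}_p)$, and terminal vacua insert an operator at infinity. The authors stress that the model approaches the continuum theory in no limit, and they leave the corresponding statements in de Sitter space as conjectures. The aim of this paper is to obtain both results with the real conformal group, acting on the real future boundary.

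An elementary example shows the idea. Suppose we want a random set of points on a line, with a translation invariant law. We could scatter the points independently, but then some will fall very close together. We could instead shift the integers by a uniformly random amount. The law is again exactly invariant, and close pairs never occur.

Bubbles in de Sitter space present the same choice. Independent nucleation has an invariant intensity, but the bubbles collide, and collisions destroy the tree structure that makes the cellular model solvable. We will take a rigid pattern of non-intersecting spheres and move it by a random conformal map, chosen afresh in every cell. This keeps the tree and the full symmetry together. We prove three results.

\begin{itemize}
\item Without terminals, the late-time correlators of the multiverse fields are those of scalar conformal primaries. The entropies and rates need have no symmetry beyond detailed balance.
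\item With terminals, the $n$-point function is a conformal $(n+1)$-point function, symmetric in all its insertions, with the dominant operator at infinity. The terminal rates may differ from vacuum to vacuum. The precise statement is \eqref{flow}.
\item Poisson nucleation gives the same correlators through first order in the rates, for all collision rules in the class of section \ref{poisson}. For some landscapes, none of these rules gives exact symmetry.
\end{itemize}

The closest continuum result is that of Freivogel and Kleban \cite{FK}. They found conformal correlators for identical vacua related by a shift symmetry, with bubbles that superpose and no terminals. The extensions in \cite{CGK} keep this additive structure. Later work on general landscapes \cite{faces} uses the regular tree as a guide to the continuum. We know of no earlier exactly conformal model on $S^3$ for a general landscape.

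Several of our tools come from lower dimensions. Curien and Werner \cite{CW} built a M\"obius invariant Markovian tree in the hyperbolic plane, and also discussed randomly placed periodic tilings. On $S^2$, nested conformal loop ensembles form an invariant tree \cite{KW}. Their log conformal radii perform a random walk \cite{SSW}, and multipoint functions can be built from the radii of the outermost separating loops \cite{CLE}. Labeling the regions between nested loops by the vertices of a graph goes back to \cite{Pasquier}. The loop constructions rely on the Riemann mapping theorem. Round spheres take its place here, which is what lets us reach $d=3$.

Sections 2 and 3 define the model, sections 4 and 5 solve it, and section 6 treats colliding bubbles. Two appendices construct the invariant law and prove an integrability bound.

\section{The Sphere Model}

\subsection{The Landscape}

There are finitely many non-terminal vacua, or colors, $a,b,\dots$, with entropies $S_a$. When a cell of color $a$ divides, each daughter independently gets color $b$ with probability $G_{ba}$. With the remaining probability $1-\sum_bG_{ba}$ it becomes terminal, and then so do all its descendants. Put
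\[
\pi_a=\frac{e^{S_a}}{\sum_be^{S_b}},\qquad [f]=\sum_a\pi_af(a).
\]
Detailed balance says that $G_{ba}\pi_a=G_{ab}\pi_b$. There are then real eigenfunctions with
\begin{equation}
\sum_b\phi_I(b)G_{ba}=\lambda_I\phi_I(a),\qquad[\phi_I\phi_J]=\delta_{IJ}.
\label{eigen}
\end{equation}
We set $\phi_I=0$ on terminal cells. In the notation of \cite{HSSS}, $\phi_I(a)=(I)_a/\sqrt{\pi_a}$.

We assume that the landscape is connected and that all $\lambda_I>0$. By Gershgorin's theorem, the second condition holds whenever every $G_{aa}>1/2$. The largest eigenvalue $\lambda_D$ is simple, and $\phi_D>0$. Without terminals, $\lambda_D=1$ and $\phi_D=1$.

\subsection{Points of de Sitter Space as Balls}

Write the flat slicing as $ds^2=(-dr^2+dz^2)/r^2$, where $z\in\mathbb{R}^d$ and $r\to0$ in the future. The causal future of $(z,r)$ meets the boundary in the open ball $B$ of center $z$ and radius $r$. Two points are causally related when their balls are nested, and out of causal contact when their balls are disjoint. We normalize spacetime volume as
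\begin{equation}
d\mu(B)=\frac{d^dz\,dr}{v_d\,r^{d+1}},
\end{equation}
where $v_d$ is the volume of the unit ball.

On $S^d=\mathbb{R}^d\cup\{\infty\}$, the exterior $B^*$ of a ball is also a ball. Including exteriors gives global de Sitter space. Its volume $\mu$ is invariant under $B\to B^*$ and under the M\"obius group $M$ of conformal maps of $S^d$.

The conformal radius of $B$, seen from a point $x\in B$, is
\begin{equation}
R_B(x)=\frac{\big|r^2-|x-z|^2\big|}{r},\qquad R_{gB}(gx)=|g'(x)|\,R_B(x)\quad(g\in M).
\label{R}
\end{equation}
At infinity we strip off a factor $|x|^2$, so that $R_B(\infty)=1/r$. Sending $x$ to infinity shows that $R_B(x)$ increases strictly with $B$. For any two points $x\ne y$,
\begin{equation}
\mu\{B:\ x\in B,\ y\notin B,\ -\log R_B(x)\in du\}=du .
\label{unit}
\end{equation}
To check this, take $x=0$, $y=\infty$ and $z=rw$ with $|w|<1$. Then $d\mu=(d^dw/v_d)(dr/r)$ and $R=r(1-|w|^2)$.

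\subsection{The Packing}

Regard $S^d$ as the boundary of hyperbolic space $H^{d+1}$, so that each sphere bounds a hyperplane. We need a convex region $\mathcal{C}\subset H^{d+1}$, the \emph{chamber}, with two properties.
\begin{itemize}
\item Its faces are complete hyperplanes, at distance at least $\eta>0$ from each other.
\item A discrete group $\Gamma\subset M$ acts on it with compact quotient, and permutes its faces transitively.
\end{itemize}

For $d=3$, take the right-angled regular 120-cell in $H^4$, and let $\Gamma$ be generated by the reflections in all facets but one. The union of the images of the 120-cell is a chamber. For $d=2$ the right-angled dodecahedron works in the same way.

For general $d$, Millson \cite{Millson} constructed closed hyperbolic $(d+1)$-manifolds containing an embedded, two-sided, non-separating, totally geodesic hypersurface. Cut along it, and double the result along one of its two boundary components. The two components that remain are exchanged by a reflection, so the universal cover is a chamber.

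Each face of $\mathcal{C}$ cuts off a ball of $S^d$. These balls have disjoint closures, and we call their collection $\mathcal{P}$. By a \emph{packing} we mean any M\"obius image of $\mathcal{P}$.

The set $\Lambda$ that $\mathcal{P}$ leaves uncovered is the limit set of $\Gamma$. We use the following theorem \cite{Sullivan}. If the limit set of a non-elementary convex cocompact group is not all of $S^d$, it carries a measure that gives mass comparable to $\epsilon^\delta$ to every ball of radius $\epsilon\le1$ centered on it, where $\delta<d$. Hence the $\epsilon$-neighborhood of $\Lambda$, within any open set that meets $\Lambda$, has volume comparable to
\begin{equation}
\epsilon^{s_*},\qquad s_*=d-\delta>0 .
\label{sstar}
\end{equation}
In particular, $\Lambda$ has measure zero.

\subsection{The Model}

Fix a ball $B_\circ\in\mathcal{P}$. Its stabilizer $M_\circ\subset M$ is the isometry group of the corresponding face, and $\Gamma_\circ=\Gamma\cap M_\circ$ acts on that face with compact quotient. So $M_\circ/\Gamma_\circ$ has an invariant probability measure. This is the analog of the random shift of the integers.

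Given a ball $B$, choose $g$ with $gB_\circ=B$, draw $h$ from this measure, and form $gh\mathcal{P}$. This is a random packing that has $B$ as a member. Its law $K_B$ does not depend on the choice of $g$.

A cell of the model is a ball $B$. It divides by drawing a packing from $K_{B^*}$. The members other than $B^*$ are the daughters of $B$, and they fill it up to a set of measure zero. The daughters are colored using $G$, and then divide independently in the same way. We call the resulting family of spheres the \emph{cascade} in $B$. Its law $P_B$ is covariant: $g$ maps $P_B$ to $P_{gB}$.

\section{The Geometry of the Model}

\subsection{The Tree}

The spheres of a cascade never intersect, so they form a tree. The nodes are the packings, and the edges are the spheres, each shared by two packings. The color of a cell $B$ sits on the node \emph{inside} $B$, by which we mean the packing that has $B^*$ as a member.

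Viewed as points of de Sitter space, two cells are causally related if one descends from the other, and are otherwise out of causal contact. The causal structure of the tree is therefore exactly the one inherited from spacetime.

Nested spheres cannot be too close. If bounded cells $B'\subset B$ are distinct, their hyperplanes are at distance at least $\eta$, so $(r^2+r'^2-|z-z'|^2)/(2rr')\ge\cosh\eta$. The gap between the spheres therefore obeys
\begin{equation}
r-r'-|z-z'|\ \ge\ (\cosh\eta-1)\,r' .
\label{gap}
\end{equation}
In particular, an infinite nested sequence of cells shrinks to a point.

\subsection{The Clock and the Dimensions}

We say that the comoving world-line $x$ enters the cell $B$ at time $u=-\log R_B(x)$. Let $B'$ be the daughter containing $x$. The time between the two entries is
\[
T=\log\big(R_B(x)/R_{B'}(x)\big)>0 .
\]
This is M\"obius invariant, and $M$ acts transitively on pairs $(B,x\in B)$. Successive steps $T_1,T_2,\dots$ along a world-line are therefore independent and identically distributed.

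Their law is found by fixing the packing $\mathcal{P}$ and choosing $x$ by hyperbolic volume in the compact quotient $B_\circ^*/\Gamma_\circ$. This shows that $B'$ exists almost surely. Since $T$ is continuous and non-constant on each daughter, its law is not supported on a lattice.

Define $m(s)=\E\,e^{sT}$ and $\tau=\E\,T$. On compact subsets of $B_\circ^*$, $e^{-T}$ is comparable to the distance from $x$ to $\Lambda$. By \eqref{sstar}, $m(s)$ is finite exactly when $s<s_*$, and it increases continuously from $1$ to $\infty$ on $[0,s_*)$. Each eigenvalue thus determines a unique dimension $\Delta_I\in[0,s_*)$ through
\begin{equation}
\lambda_I\,m(\Delta_I)=1 .
\label{dim}
\end{equation}
For a constant step $T=\log p$, this would be the relation $\lambda_I=p^{-\Delta_I}$ of \cite{HSSS}.

Let $N(t)$ be the number of $j\ge1$ with $T_1+\dots+T_j<t$. The rescaled propagator along a world-line is $h_I(t)=e^{\Delta_It}\,\E\,\lambda_I^{N(t)}$. It satisfies
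\begin{equation}
h_I(t)\le\frac1{\lambda_I}\quad\text{for all real }t,\qquad
\lim_{t\to\infty}h_I(t)=Z_I=\frac{m(\Delta_I)-1}{\Delta_I\lambda_I\,m'(\Delta_I)}>0,
\label{renew}
\end{equation}
with $Z_I=1$ if $\Delta_I=0$.

For the bound, stop the positive martingale $\lambda_I^je^{\Delta_I(T_1+\dots+T_j)}$ at $j=N(t)+1$. For the limit, condition on the first step:
\[
h_I(t)=e^{\Delta_It}\,\mathrm{Prob}(T\ge t)+\int_{[0,t)}h_I(t-s)\,\lambda_Ie^{\Delta_Is}\,\mathrm{Prob}(T\in ds),\qquad t>0 .
\]
By \eqref{dim}, the kernel is a non-lattice probability measure with finite mean $\lambda_Im'(\Delta_I)$. The source is continuous almost everywhere and decays exponentially. The key renewal theorem \cite{Feller} then says that $h_I$ tends to the integral of the source divided by this mean, which is $Z_I$.

\subsection{The Eternal Tree}

A cascade has a first cell, which breaks the symmetry. To remove it, grow independent cascades in $B$ and in $B^*$, and let $\T$ be the set of all their spheres, including $\partial B$. We write $B'\in\T$ if $\partial B'$ is one of these spheres. Appendix A proves that there is a \emph{M\"obius invariant probability law} for $\T$ such that, for every $f\ge0$,
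\begin{equation}
\E\sum_{B\in\T}f(B,\T)=\frac1\tau\int d\mu(B)\int dP_B\,dP_{B^*}\ f(B,\T).
\label{campbell}
\end{equation}
Thus the cells have uniform density $1/\tau$ in spacetime. Seen from any one sphere, the two sides are independent cascades, so the geometry does not distinguish inside from outside.

We use this law from now on. Any fixed boundary point almost surely defines an end of the tree. The point $\infty$ orients the edges: the cells of the flat slicing are the bounded balls of $\T$.

\section{Correlation Functions}

In this section we define a family of conformal correlators. In the next we prove that they are the late-time limits of the statistics of colors.

\subsection{The Three-point Function}

The paths joining three boundary points $x_0,x_1,x_2$ meet at one node. The points lie in three different members $B_0,B_1,B_2$ of that packing. Define
\begin{equation}
\langle\Op_I(x_0)\Op_J(x_1)\Op_K(x_2)\rangle=C_{IJK}\,\lambda_I\lambda_J\lambda_K\,
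\E\Big[R_{B_0}(x_0)^{-\Delta_I}R_{B_1}(x_1)^{-\Delta_J}R_{B_2}(x_2)^{-\Delta_K}\Big],
\end{equation}
where $C_{IJK}=[\phi_I\phi_J\phi_K]$ are the structure constants of \cite{HSSS}.

The expectation is covariant, by \eqref{R} and the invariance of $\T$. Appendix B shows that it is finite for almost every triple. Since $M$ acts transitively on triples, it is finite for all of them, and
\begin{equation}
\langle\Op_I(x_0)\Op_J(x_1)\Op_K(x_2)\rangle=
\frac{\kappa_{IJK}\,C_{IJK}}{|x_{01}|^{\Delta_I+\Delta_J-\Delta_K}\,|x_{02}|^{\Delta_I+\Delta_K-\Delta_J}\,|x_{12}|^{\Delta_J+\Delta_K-\Delta_I}} .
\label{three}
\end{equation}
Here $|x_{ij}|$ is Euclidean distance. The constant $\kappa_{IJK}$ is positive and depends only on the three dimensions and on $\mathcal{P}$.

\subsection{General Correlators and the M\"obius Group}
\label{general}

Take distinct points $x_0,\dots,x_n$, with $n\ge2$, and labels $I_0,\dots,I_n$. We abbreviate $\Delta_k=\Delta_{I_k}$, and similarly for $\lambda$, $\phi$, $h$ and $Z$.

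The paths joining the points form a finite tree with $n+1$ infinite legs attached. The edges of leg $k$ are the balls that contain $x_k$ and none of the other points. Let $B_k$ be the largest of these, and let $v_k$ be the node inside it. On the finite tree spanned by the $v_k$, define
\begin{equation}
\A=\sum_{\{a_v\}}\ \prod_{\text{nodes }v}\pi_{a_v}\prod_{\text{edges }vw}\frac{G_{a_va_w}}{\pi_{a_v}}\ \prod_{k=0}^n\phi_k(a_{v_k}).
\label{amp}
\end{equation}

By detailed balance, the edge factor is symmetric in $v$ and $w$. If we choose any root and direct the edges away from it, the weight of a coloring becomes $\pi_{\rm root}\prod G_{\rm daughter,\,parent}$. This is the probability that the rate equation assigns to that coloring. In particular, $|\A|\le\prod_k\max|\phi_k|$. Now define
\begin{equation}
\langle\Op_{I_0}(x_0)\cdots\Op_{I_n}(x_n)\rangle=\E\,[\A\,W],\qquad W=\prod_{k=0}^nR_{B_k}(x_k)^{-\Delta_k}.
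\label{corr}
\end{equation}

Call a configuration \emph{admissible} if $\E\,W<\infty$. Appendix B shows that every configuration is admissible when $\sum_k\Delta_k<s_*$. For decay rates of order $\gamma$, this allows of order $1/\gamma$ insertions. For arbitrary $n$ and arbitrary labels, almost every configuration is admissible, and \eqref{corr} is locally integrable away from coincident points.

The definition \eqref{corr} is symmetric under permutations of the pairs $(I_k,x_k)$. If a M\"obius map acts on both $\T$ and the points, it leaves $\A$ unchanged and rescales $W$ according to \eqref{R}. Since the law of $\T$ is invariant,
\begin{equation}
\Big\langle\prod_k\Op_{I_k}(gx_k)\Big\rangle=\prod_k|g'(x_k)|^{-\Delta_k}\,\Big\langle\prod_k\Op_{I_k}(x_k)\Big\rangle\qquad\text{for all }g\in M .
\label{cov}
\end{equation}

We will also need a Markov property. Call the balls $B_k$, together with all spheres outside them, the \emph{core}. \emph{Given the core, the interiors of the $B_k$ are independent cascades.}

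To see this, note that a ball $B\in\T$ equals $B_k$ exactly when it contains $x_k$ alone and no other member of its packing contains all the remaining points. This condition does not involve the interior of $B$. By \eqref{campbell}, the interior of $B_k$, given everything outside it, has law $P_{B_k}$. The other $B_j$ and their interiors are part of what lies outside. Applying this to each $k$ in turn proves the claim.

\section{Initial Conditions, Terminals, and Fractal Flows}

\subsection{The Late-time Limit}

Paint every cell of radius at least $L$ with color $a$, and let the smaller cells get their colors from $G$. Write $\E_a$ for the average over both geometry and colors. Let $X_u(x)$ be the color of the last cell that the world-line $x$ enters before time $u$.

Set $x_0=\infty$ and $u_0=\log L$. We will show that, for every admissible configuration, as $u_0,\dots,u_n\to\infty$ in any manner,
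\begin{equation}
e^{\sum_{k=0}^n\Delta_ku_k}\sum_a\pi_a\phi_0(a)\ \E_a\prod_{k=1}^n\phi_k\big(X_{u_k}(x_k)\big)\ \longrightarrow\
\prod_{k=0}^nZ_k\ \langle\Op_{I_0}(\infty)\Op_{I_1}(x_1)\cdots\Op_{I_n}(x_n)\rangle .
\label{limit}
\end{equation}
Here $\phi_0$ means $\phi_{I_0}$. In words, using an eigenvector of the rate equation as the initial condition inserts the corresponding operator at infinity.

The smallest cell containing $x_1,\dots,x_n$ is $B_0^*$. Once the $u_k$ exceed a threshold that depends only on the points, \eqref{gap} has two consequences.
\begin{itemize}
\item For $k\ge1$, every proper descendant of $B_k$ that contains $x_k$ has radius less than $L$. Its sphere and $\partial B_k$ both cross the segment from $x_k$ to another finite point $x_j$, so their gap is at most $|x_{jk}|$.
\item Each world-line $x_k$ has entered the parent of $B_0^*$ before time $u_k$. The radius of $B_0^*$ is at least $|x_{12}|/2$, so the distance from $x_k$ to the parent's sphere is bounded below.
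\end{itemize}

Put $t_k=u_k+\log R_{B_k}(x_k)$, and let $N_k$ be the counting function $N$ along leg $k$. We first fix $\T$ and average over colors.

If $k\ge1$ and $t_k>0$, the color $X_{u_k}(x_k)$ is read $N_k(t_k)$ edges beyond $v_k$. By the first consequence, the colors along these edges evolve by $G$. Summing over them with \eqref{eigen} moves the insertion back to $v_k$, with a factor $\lambda_k^{N_k(t_k)}$. If $t_k\le0$, then $N_k(t_k)=0$. By the second consequence, the color is then read at a node of the finite tree in \eqref{amp}, and this node is determined by the core.

Leg $0$ behaves in the same way. Its edges are the exteriors of $B_0^*$ and its ancestors, and $R(\infty)=1/r$. If $t_0>0$, the last painted ancestor has its color $N_0(t_0)$ edges beyond $v_0$. Detailed balance lets us apply \eqref{eigen} along this leg too, which gives $\lambda_0^{N_0(t_0)}$. If $t_0\le0$, the core determines which nodes of the finite tree are painted.

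The color average is therefore $Y\prod_k\lambda_k^{N_k(t_k)}$. The factor $Y$ depends only on the core and the cutoffs, it is bounded by $\prod_k\max|\phi_k|$, and it equals $\A$ when all $t_k>0$. Now average over the interiors of the $B_k$ using the Markov property. The left side of \eqref{limit} becomes
\begin{equation}
\E\Big[Y\,W\prod_{k=0}^nh_k(t_k)\Big].
\label{dom}
\end{equation}
By \eqref{renew}, the integrand is bounded by a constant times $W$, and it tends to $\A W\prod_kZ_k$. Dominated convergence proves \eqref{limit}.

\subsection{The Dominant Operator at Infinity}

For a definite initial color, completeness of the $\phi_I$ gives
\[
\E_a=\sum_I\phi_I(a)\sum_b\pi_b\phi_I(b)\,\E_b .
\]
Multiply by $L^{\Delta_D}$. The term $I$ then takes the form \eqref{dom}, with weight $\Delta_D$ at infinity and with $e^{\Delta_Dt}\,\E\lambda_I^{N(t)}$ on leg $0$. This function is at most $h_D(t)$, and it tends to zero unless $I=D$. So, whenever the configuration on the right is admissible,
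\begin{equation}
\boxed{\ L^{\Delta_D}\,\E_a\prod_{k=1}^n\frac{e^{\Delta_ku_k}}{Z_k}\,\phi_k\big(X_{u_k}(x_k)\big)\ \longrightarrow\
Z_D\,\phi_D(a)\,\langle\Op_D(\infty)\,\Op_{I_1}(x_1)\cdots\Op_{I_n}(x_n)\rangle .\ }
\label{flow}
\end{equation}
This is the main result. The initial color survives only in the positive constant $\phi_D(a)$. For $n=2$, equation \eqref{three} gives
\begin{equation}
\langle\Op_D(\infty)\Op_I(x)\Op_J(y)\rangle=\frac{\kappa_{DIJ}\,C_{DIJ}}{|x-y|^{\Delta_I+\Delta_J-\Delta_D}} .
\label{two}
\end{equation}
Apart from the constant $\kappa$, this is the fractal flow two-point function of \cite{HSSS}, with Euclidean distance in place of $p$-adic distance.

Now suppose there are no terminals, so that $\phi_D=1$, $\Delta_D=0$ and $Z_D=1$. Then $C_{DIJ}=\delta_{IJ}$, and \eqref{two} is a diagonal conformal two-point function.

Moreover, an extra insertion of $\phi_D=1$ does not change the left side of \eqref{limit}. By \eqref{cov} and permutation symmetry, $\Op_D$ can therefore be deleted from any correlator that has at least three other insertions. For $n\ge3$, the limit in \eqref{flow} is then $\langle\Op_{I_1}(x_1)\cdots\Op_{I_n}(x_n)\rangle$. \emph{Without terminals, the late-time correlators are covariant under the full conformal group.}

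We add three comments.
\begin{itemize}
\item Any function that is covariant under translations, rotations and dilations can formally be written with an operator at infinity. The content of \eqref{flow} is the permutation symmetry. The operator at infinity is the same $\Op_D$ that can be measured at finite points.
\item The $\phi_I$ span all functions of the non-terminal colors, including the indicator of survival. Joint probabilities of colors, and those conditioned on survival, are built from the averages in \eqref{flow}.
\item Two reversibility properties were needed. Detailed balance removes the orientation from the colors, and \eqref{campbell} removes it from the geometry.
\end{itemize}

\section{Colliding Bubbles}

\subsection{Poisson Nucleation}
\label{poisson}

We now turn to the conventional picture of independent nucleation \cite{GW}. Let $1+Q$ be a transition matrix on a connected landscape with detailed balance, possibly with terminals. Its eigenvalues need not be positive. Let $Q$ have eigenfunctions $\phi_I$ and eigenvalues $-q_I$.

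Bubbles form a Poisson process of intensity $\gamma\,d\mu$ on the bounded balls of radius less than $L$. All world-lines start with color $a$, and bubbles act in order of decreasing radius. A \emph{collision rule} is any way of updating colors that makes no use of later bubbles and has two properties.
\begin{itemize}
\item[(a)] A world-line changes color only when a new bubble contains it. Given that bubble and the whole past, its new color is distributed according to $1+Q$.
\item[(b)] World-lines that have been in exactly the same bubbles have the same color.
\end{itemize}
When a bubble straddles an older wall, the outcomes on the two sides may be correlated in any way. The superposition rule of \cite{FK} has both properties. By (a), each world-line obeys the continuum rate equation $dP/du=\gamma QP$, with $u=-\log r$. So in this model $\Delta_I=\gamma q_I$.

Let $X_k$ be the color of $x_k$ after all bubbles of radius greater than $\epsilon_k$ have acted. Let $r_0$ be half the smallest distance among $x_1,\dots,x_n$. A bubble smaller than $r_0$ contains at most one of the points. Property (a) then implies that
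\begin{equation}
\frac{L^{\Delta_D}}{\phi_D(a)}\ \E_a\prod_{k=1}^n\epsilon_k^{-\Delta_k}\phi_k(X_k)
\label{pcorr}
\end{equation}
is independent of the $\epsilon_k$ once they are at most $r_0$. By the boundary correlator we mean any limit point of \eqref{pcorr} as $L\to\infty$.

\subsection{Agreement at First Order}

Let $x_0=\infty$ and $I_0=D$. For a subset $A\subset\{0,\dots,n\}$, put $\phi_A=\prod_{k\in A}\phi_k$, and define
\[
C=\Big[\prod_{k=0}^n\phi_k\Big],\qquad\sigma_A=\sum_{a,b}\phi_A(b)\,Q_{ba}\pi_a\,\phi_{A^c}(a).
\]
Detailed balance gives $\sigma_A=\sigma_{A^c}$, and $\sigma_{\{k\}}=-q_kC$.

Let $\mu_A$ be the measure of the balls that contain exactly the points in $A$. It is M\"obius invariant. It is finite when $A$ and $A^c$ each have at least two elements, because then neither the ball nor its exterior can be small. For single points, define
\[
V_k(u)=\mu\{B\text{ contains }x_k\text{ alone},\ R_B(x_k)>e^{-u}\},\qquad\ell_k=\lim_{u\to\infty}\big(V_k(u)-u\big).
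\]
The limit exists by \eqref{unit}, since the balls counted there that have $R\le1$ and contain a second point have finite measure. Under $g$, the quantity $\ell_k$ shifts by $\log|g'(x_k)|$.

We compare the Poisson model with the sphere model that has $G=1+\gamma\tau Q$. For the latter, \eqref{dim} gives $\Delta_I=\gamma q_I+O(\gamma^2)$. \emph{At fixed points, and up to a constant normalization of each operator, the correlators of both models equal}
\begin{equation}
e^{-\sum_{k=0}^n\Delta_k\ell_k}\Big(C+\gamma\sum_{\{A,A^c\}}\mu_A\,\sigma_A\Big)+o(\gamma).
\label{first}
\end{equation}
The sum is over unordered splits with at least two points on each side. The explicit part of \eqref{first} is conformally covariant and symmetric in all $n+1$ insertions.

Consider the sphere model first. Each edge $e$ in \eqref{amp} splits the points into sets $A(e)$ and $A(e)^c$. At fixed $\T$,
\[
\A=C+\gamma\tau\sum_e\sigma_{A(e)}+O(\gamma^2).
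\]
Changing one edge at a time from $1$ to $G$ bounds $|\A-C|/\gamma$ by a constant times the number of edges. By \eqref{campbell}, an internal split $A$ occurs on $\mu_A/\tau$ edges on average, so this bound is integrable. The $n+1$ external edges only affect normalizations.

The radii $R_{B_k}(x_k)$ are bounded above, and they have negative moments by appendix B. So $(W-1)/\gamma$ is also dominated, and we may expand under the expectation in \eqref{corr}. This gives \eqref{first} with $\E\log R_{B_k}(x_k)$ in place of $\ell_k$.

These two quantities differ by a constant. Write $y_+=\max(y,0)$. Summed over the balls of leg $k$, the terms $\min\big(T,(u+\log R_B(x_k))_+\big)$ telescope to $(u+\log R_{B_k}(x_k))_+$. Hence \eqref{campbell} gives
\[
\E\big(u+\log R_{B_k}(x_k)\big)_+=\frac1\tau\int_0^\infty ds\ \mathrm{Prob}(T>s)\,V_k(u-s).
\]
Subtracting $u$ and letting $u\to\infty$ yields $\E\log R_{B_k}(x_k)=\ell_k-\E T^2/(2\tau)$.

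Now consider the Poisson model, with all $\epsilon_k=r_0$. Call a bubble larger than $r_0$ \emph{common} if it contains all of $x_1,\dots,x_n$, and \emph{splitting} if it contains some but not all. A splitting sphere must cross a segment joining two of the points, so the measure of such bubbles is $O(dr/r^2)$. Let $w_A$ be the measure of the splitting bubbles that contain exactly $A$, and let $w=\sum_Aw_A$.

Until the first splitting bubble, the world-lines share one color. Down to radius $r$, this color evolves by $\gamma Q$ for a time equal to the measure of the common bubbles with radii between $r$ and $L$. This time is $\log L-\beta(r)+o(1)$, where $\beta(r)=\log r+O(1)$. Common bubbles are the exteriors of balls that contain $x_0$ alone, so $\beta(r_0)=-\ell_0$.

After multiplication by $L^{\Delta_D}/\phi_D(a)$, the probability that the shared color is $b$ tends to $\pi_b\phi_D(b)e^{\Delta_D\beta(r)}$. It is $O(r^{\Delta_D})$ uniformly in $L$. There are three cases.
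\begin{itemize}
\item There is no splitting bubble. This contributes $e^{-\gamma w-\Delta_D\ell_0}\,C$.
\item There is one splitting bubble, and no common bubble after it. By (a) and (b), this contributes $\gamma\sum_Aw_A(C+\sigma_A)+O(\gamma^2)$.
\item The first splitting bubble is followed by another splitting or common bubble. For any rule, this contributes at most a constant times
\[
\gamma^2\int_{r_0}^\infty dr\ r^{\Delta_D-2}\big(1+\log(r/r_0)\big)=O(\gamma^2).
\]
\end{itemize}
The correlator is thus
\[
r_0^{-\sum_{k\ge1}\Delta_k}\Big(C-\Delta_D\ell_0\,C+\gamma\sum_Aw_A\sigma_A\Big)+O(\gamma^2).
\]
For $|A|\ge2$ we have $w_A=\mu_A$. For $A=\{k\}$, the quantity $w_{\{k\}}+\log r_0$ is $\ell_k$ computed with a cutoff on $r$ instead of $R$. The two differ by a constant, the mean of $\log(r/R)$ over a ball. This proves \eqref{first} for the Poisson model, with an error $O(\gamma^2)$ that is uniform over collision rules.

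\subsection{An Obstruction to Exact Symmetry}

One might hope that a well-chosen rule would make the symmetry exact, as superposition does in \cite{FK}. This is false in general. \emph{For every $\gamma>0$ there is a finite landscape, with detailed balance and no terminals, for which no collision rule gives conformally covariant three-point functions.}

Let the vacua be the vertices of a connected $p$-regular graph, with equal entropies. Let each bubble move the color to a uniformly chosen neighbor. Such graphs exist with arbitrarily large degree and girth \cite{ES}, the girth being the length of the shortest cycle.

Suppose the three-point functions are covariant. The $\phi_I$ form a basis, so by \eqref{pcorr} the joint law of $X_1,X_2,X_3$, for $L\to\infty$ and small cutoffs, is unchanged under
\begin{equation}
x_k\to gx_k,\qquad\epsilon_k\to|g'(x_k)|\,\epsilon_k .
\label{move}
\end{equation}
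We compute two probabilities in this law. A bubble that contains $x_k$ alone now counts as splitting if its radius exceeds $\epsilon_k$.

Suppose two world-lines have distinct colors, at a graph distance much less than the girth, and a bubble hits one or both. By (a), the probability that either color steps along the shortest path between them is at most $2/p$. Otherwise the distance grows by the number of world-lines hit.

The number of hits from the first splitting bubble onward is bounded in probability, uniformly in $L$. So, as the degree and girth tend to infinity, the distance between $X_i$ and $X_j$ equals the number of hits on $x_i$ and $x_j$, counted from the first bubble that separated them. The probability of an exception tends to zero uniformly in the rule and in $L$.

In this limit, $X_1=X_2=X_3$ exactly when there is no splitting bubble. Likewise, $X_1=X_2$ is adjacent to $X_3$ exactly when there is a single splitting bubble, it separates $\{x_1,x_2\}$ from $x_3$, and no common bubble follows it. Let $\theta(r)$ be the measure of the common bubbles smaller than $r$. Then
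\begin{equation}
\frac{\mathrm{Prob}(X_1=X_2\text{ is adjacent to }X_3)}{\mathrm{Prob}(X_1=X_2=X_3)}\ \longrightarrow\
\gamma\int_{12|3}d\mu\ e^{-\gamma\theta(r)}=\gamma\,(V-U),
\label{ratio}
\end{equation}
where the integral is over the splitting bubbles of that type, and
\[
V=\int_{12|3}d\mu,\qquad U=\int_{12|3}d\mu\,\big(1-e^{-\gamma\theta(r)}\big).
\]

The term $V$ is invariant under \eqref{move}. Indeed $V=(d_{13}+d_{23}-d_{12})/2$, where $d_{ij}$ is the measure of the splitting bubbles that separate $x_i$ from $x_j$. Each world-line meets unit measure per unit $\log r$, so scale invariance gives $d_{ij}=\log\big(|x_{ij}|^2/(\epsilon_i\epsilon_j)\big)+\text{const}$, which is invariant.

The term $U$ does not depend on the cutoffs, and it is positive for an equilateral triple. Only bubbles with $r>|x_{12}|/2$ contribute to it, and these must separate $x_1$ from $x_3$. Hence $U\le\text{const}\cdot|x_{13}|/|x_{12}|$, which tends to zero as $x_3\to x_1$.

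We can therefore fix two triples with different $U$, a M\"obius map between them, and small cutoffs related by \eqref{move}. For large enough degree and girth, the two ratios \eqref{ratio} differ for every rule. This contradicts covariance.

The offending term $\gamma U$ is of order $\gamma^2$. It comes from a bubble that straddles an older wall, which is the event that the sphere model excludes.

\section{Conclusion}

The two central results of \cite{HSSS} do not depend on $p$-adic geometry. A tree can carry the full symmetry of de Sitter space. On such a tree, detailed balance gives ordinary conformal covariance, and terminals insert the dominant operator at infinity. The model also agrees with Poisson nucleation through first order in the rates. For Poisson nucleation itself, both statements hold to that order, but detailed balance does not guarantee exact symmetry.

Several questions remain open.
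\begin{itemize}
\item The daughters of a cell are placed by a single random map. Their positions are therefore correlated over super-horizon distances, as the cells of a lattice are, although the colors evolve causally. We have not derived this geometry from local dynamics.
\item The obstruction assumes round Poisson bubbles and properties (a) and (b). Real domain walls move after a collision and alter later nucleation. We have not shown whether such effects can restore exact symmetry.
\item We have not proved an operator product expansion, which is a further part of the fractal flow picture of \cite{HSSS}. We expect it to involve operators that describe the geometry as well as the $\Op_I$.
\item When $\sum_k\Delta_k\ge s_*$, correlators of four or more points are defined almost everywhere and as distributions. They may be singular at special configurations.
\item Like the cellular model, the sphere model is classical, and the vacua do not back-react on its causal structure.
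\end{itemize}

\appendix

\section{The Invariant Law}

We prove \eqref{campbell} by a mass transport argument of the kind used in \cite{BS}. Let $d\mathfrak{m}=d\mu(B)\,dP_B\,dP_{B^*}$. This is an infinite, M\"obius invariant measure on trees with a marked ball.

Pairs consisting of a packing $\Pi$ and one of its members $B$ are parametrized by $M/\Gamma_\circ$. This space fibers over $M/M_\circ$, the space of balls. It also fibers over $M/\Gamma$, which parametrizes packings. All these groups are unimodular, and the invariant measure on $M/\Gamma_\circ$ is unique up to scale. So, for a suitably normalized invariant measure $\nu$ on $M/\Gamma$,
\begin{equation}
\int d\mu(B)\int dK_B(\Pi)\,f(B,\Pi)=\int d\nu(\Pi)\sum_{B\in\Pi}f(B,\Pi).
\label{unfold}
\end{equation}

Define two operators on non-negative functions of $(B,\T)$. The operator $\mathsf{J}$ replaces $B$ by $B^*$. The operator $\mathsf{S}$ sums over the other members of the packing to which $B$ belongs.

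Both are symmetric with respect to $\int f_1f_2\,d\mathfrak{m}$. For $\mathsf{J}$, this follows from the definition of $\mathfrak{m}$. For $\mathsf{S}$, note that the cascade in $B^*$ begins with a packing drawn from $K_B$. By \eqref{unfold}, $\mathfrak{m}$ can be described by taking $\Pi$ from $\nu$, growing independent cascades in all its members, and summing over the choice of marked member. This description treats all members alike.

In a tree, every $B'\in\T$ is reached from $B$ by exactly one alternating sequence of these two moves. So the operator
\[
(\Sigma f)(B,\T)=\sum_{B'\in\T}f(B',\T)
\]
is the sum of all alternating words in $\mathsf{J}$ and $\mathsf{S}$. This set of words is closed under reversal, so $\Sigma$ is symmetric.

For $\mathfrak{m}$-almost every tree, the balls that contain $0$ but not $\infty$ form a doubly infinite nested chain. It shrinks to $0$ in one direction and exhausts $\mathbb{R}^d$ in the other. Let $\chi(B,\T)$ be the indicator that $B$ is the last ball of this chain with $R_B(0)>1$. Then $\Sigma\chi=1$, and by \eqref{unit},
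\[
\int\chi\,d\mathfrak{m}=\int_0^\infty dt\ \mathrm{Prob}(T\ge t)=\tau .
\]
Hence $\E F=\tau^{-1}\int\chi\,F(\T)\,d\mathfrak{m}$ defines a probability law. It satisfies
\[
\E\,\Sigma f=\frac1\tau\int\chi\,\Sigma f\,d\mathfrak{m}=\frac1\tau\int f\,\Sigma\chi\,d\mathfrak{m}=\frac1\tau\int f\,d\mathfrak{m},
\]
which is \eqref{campbell}.

Finally, let $\chi'$ be any M\"obius transform of $\chi$, so that $\Sigma\chi'=1$. Taking $f=\chi'F$ shows that $\chi'$ defines the same law as $\chi$. Since $\mathfrak{m}$ is invariant, so is this law.

\section{Integrability}

In this appendix, lengths and conformal radii are measured in the round metric of $S^d$. This multiplies $R_B(x)$ by a factor that depends only on $x$. For $\epsilon<\pi/2$, let $B^\epsilon(x)$ be the largest ball of $\T$ that contains $x$ and has angular radius less than $\epsilon$. Write $R_\epsilon(x)$ for its conformal radius at $x$. We claim that, for $0\le s<s_*$,
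\begin{equation}
\int_{S^d}R_\epsilon(x)^{-s}\,dx\le c(\epsilon,s),
\label{bound}
\end{equation}
with a constant that does not depend on $\T$.

The hyperplanes of $\T$ tile $H^{d+1}$ by copies of the chamber. Let $o$ be the point from which the boundary metric is the round one. A ball has angular radius less than $\epsilon$ exactly when its half-space lies farther from $o$ than some distance $\rho(\epsilon)$.

Follow the ray from $o$ to $x$. The first hyperplane it crosses whose distance from $o$ exceeds $\rho$ is that of $B^\epsilon(x)$. The chamber just before this crossing either contains $o$ or has the previous hyperplane as a face. In both cases, $B^\epsilon(x)$ is a member of a packing whose chamber comes within $\rho$ of $o$.

Because $\mathcal{C}/\Gamma$ is compact, each such chamber is $g\mathcal{C}$ with $g$ in a fixed compact subset of $M$. Each therefore contains a hyperbolic ball of fixed radius within a fixed distance of $o$. The chambers have disjoint interiors, so their number is bounded.

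For $x$ in a member of $\mathcal{P}$, the conformal radius is at least a constant times the distance from $x$ to $\Lambda$. So each of these packings contributes at most a constant times $\int\mathrm{dist}(x,\Lambda)^{-s}dx$. This is finite by \eqref{sstar}, which proves \eqref{bound}. Rotational invariance then gives $\E\,R_\epsilon(x)^{-s}<\infty$ for every $x$.

Now take $\epsilon$ less than half the smallest distance among the $x_k$. Then $B^\epsilon(x_k)\subset B_k$, and
\[
W\le\prod_kR_\epsilon(x_k)^{-\Delta_k}.
\]
If $s=\sum_k\Delta_k<s_*$, H\"older's inequality with exponents $s/\Delta_k$ shows that $\E\,W$ is finite at every configuration.

In general, each $\Delta_k$ is still less than $s_*$. Integrate the right side over $x_1,\dots,x_n$ using \eqref{bound}, and then take the expectation of the remaining factor. The result is finite. So for every fixed $x_0$, the function $\E\,W$ is locally integrable away from coincident points, and in particular it is finite almost everywhere.

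\end{document}
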